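\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}

\title{A Morawetz estimate and scattering below critical energy for 2D
equivariant wave maps and radial 4D Yang-Mills fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of C\^ote, Kenig and Merle on the equation
\[ u_{tt}-u_{rr}-\frac1r u_r=-\frac{f(u)}{r^2},\qquad f=gg'. \]
It states that a solution which vanishes at $r=0$ and $r=\infty$, and whose
energy is below or slightly above that of the harmonic map $Q$, is global and
scatters. We show directly that $\iint u^2r^{-2}\,dr\,dt$ is bounded by a
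constant depending only on $g$. The proof uses one multiplier, truncated at the
radius outside of which lies a prescribed amount of energy, and Gronwall's lemma
with respect to this amount. No compactness argument is needed.

Corotational wave maps to $\mathbb S^2$ and radial Yang-Mills fields in
dimension 4 are particular cases.
\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of finite energy solutions to
\begin{equation}\label{wm}
\left\{\begin{array}{l}
\displaystyle u_{tt}-u_{rr}-\frac1r u_r=-\frac{f(u)}{r^2},\qquad f=gg',\\[6pt]
(u,u_t)|_{t=0}=(u_0,u_1).
\end{array}\right.
\end{equation}
The equation describes equivariant wave maps from $\R^{1+2}$ to the surface with
metric $d\rho^2+g^2(\rho)d\omega^2$, and also radial Yang-Mills fields on
$\R^{1+4}$. Its energy is
\[ E(u,u_t)=\int_0^\infty e\,r\,dr,\qquad e=u_t^2+u_r^2+\frac{g^2(u)}{r^2}. \]
When $g$ has a second zero besides the origin, there is a harmonic map $Q$, which
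is a stationary solution and does not scatter.

C\^ote, Kenig and Merle \cite{CKM} proved that solutions vanishing at $0$ and
$\infty$ scatter if their energy is less than $E(Q)+\delta$, for some
$\delta>0$. They obtain global existence from the bubbling theorem of Struwe
\cite{Str}. For scattering they follow the method of \cite{KM}: the profile
decomposition of \cite{BG} produces a minimal non-scattering solution with
compact trajectory, which a rigidity theorem then excludes. The range of energies
was later extended to $E<2E(Q)$ by C\^ote, Kenig, Lawrie and Schlag \cite{CKLS},
and C\^ote \cite{Cote} proved scattering under a sharp $L^\infty$ condition. Both
proofs also construct a minimal solution. For wave maps to the sphere, the result
can be deduced as well from the theory without symmetry \cite{ST,LO} or from
soliton resolution \cite{JL}, which are much longer.

Our purpose is to derive the theorem of \cite{CKM} from an a priori estimate,
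\begin{equation}\label{goal}
\iint\frac{u^2}{r^2}\,dr\,dt\le C,
\end{equation}
which yields global existence and scattering at once. The only result that we
use without proof, beyond textbook analysis, is one Strichartz estimate for the
free wave equation in $\R^4$.

The classical multiplier of Morawetz \cite{Mor} bounds $\iint m(u)r^{-2}dr\,dt$,
where
\begin{equation}\label{defm}
m(\rho)=g^2(\rho)+\rho f(\rho)-\rho^2/2.
\end{equation}
This gives \eqref{goal} for small solutions only, since $m$ changes sign: for the
sphere, $m(\pi/2)=1-\pi^2/8<0$. We truncate the multiplier at a radius $R(t)$. If
$|R'|\le1$, the resulting inequality controls $u$ on the curve $r=R(t)$ in terms
of $u$ outside the curve, up to a small error. We take for $R(t)$ the radius
outside of which the energy equals $\theta$. By finite speed of propagation these
curves satisfy $|R'|\le1$, and as $\theta$ increases they sweep out all of the
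energy. Gronwall's lemma in the variable $\theta$ then closes the estimate.

Several ingredients come from earlier work. For a fixed radius, the truncated
multiplier is that of Perthame and Vega \cite{PV} (see also \cite{Shen}), and in
the region $r<R$ it is the combination of virial identities used in \cite{CKM}.
For $R=|t-t_0|$ it is close to the light cone multipliers of \cite{STZ92,Nak}.
Morawetz weights with a radius depending on the solution were used for
Schr\"odinger equations by Dodson \cite{Dod} and by Su and Zhao \cite{SZ}, there
applied to a minimal solution. The pairing of momentum with a cumulated conserved
density is the principle of interaction Morawetz estimates, and of the div-curl
lemma which Zhou \cite{Zhou} applies to radial wave maps. Direct Morawetz
arguments replace compactness in \cite{Tao} for the defocusing quintic wave
equation, and in \cite{DM} for the focusing cubic Schr\"odinger equation. The use
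of the level curves of the energy together with Gronwall's lemma appears to be
new.

\subsection{Statement of the result}

{\bfseries Notations and Assumptions.}

\medskip

The function $g:\R\to\R$ is $C^3$, its zeros are isolated, and $g(0)=0$. We set
$G(\rho)=\int_0^\rho|g|$ and assume the following.
\begin{enumerate}
\item[(A1)] $g$ has a positive zero. The smallest one is denoted by $C^*$.
\item[(A2)] $k=g'(0)$ is a positive integer.
\item[(A3)] $g'(-\rho)\ge g'(\rho)$ on $[0,C^*]$, and $g'\ge0$ on $[0,D^*]$,
where $D^*\in(0,C^*)$ is defined by $G(D^*)=G(C^*)/2$.
\end{enumerate}
These are the assumptions of \cite{CKM}, except that there (A2) also requires
$k\le2$, and $g''(0)=0$ if $k=1$. They hold for $g(\rho)=\sin\rho$ (wave maps to
$\mathbb S^2$) and for $g(\rho)=\rho(2-\rho)$ (Yang-Mills).

The harmonic map $Q$ solves $rQ_r=g(Q)$, $Q(1)=C^*/2$. It increases from $0$ to
$C^*$ and has energy $E(Q)=2G(C^*)=4G(D^*)$. For $\delta>0$, let
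\[ \V(\delta)=\{(u_0,u_1)\ |\ E(u_0,u_1)<E(Q)+\delta,\
u_0(0)=u_0(\infty)=0\}. \]
We write $\vec u=(u,u_t)$, $L^2=L^2(r\,dr)$, and
\[ \|u\|_H^2=\int_0^\infty\Big(u_r^2+\frac{u^2}{r^2}\Big)r\,dr,\qquad
\|u\|_{S(I)}^{2+3/k}=\int_I\int_0^\infty|u|^{2+3/k}\,\frac{dr}{r^2}\,dt. \]
In the variable $\log r$, the space $H$ is $H^1(\R)$. Hence any $u\in H$ is
continuous, vanishes at $0$ and $\infty$, and satisfies
$\|u\|_{L^\infty}\le\|u\|_H$. Finally $W(t)$ is the group on $H\times L^2$
associated with the linearized equation
\[ Lu:=u_{tt}-u_{rr}-\frac1ru_r+\frac{k^2}{r^2}u=0. \]
Unless a subscript indicates otherwise, constants $C$ depend only on $g$.

\begin{thm}\label{th1}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3)}. There are $\delta>0$ and $C$,
depending only on $g$, such that for all $(u_0,u_1)\in\V(\delta)$ the solution
$u$ to \eqref{wm} is global and $\|u\|_{S(\R)}\le C$. Moreover there are
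$(u_0^\pm,u_1^\pm)\in H\times L^2$ such that
\[ \|\vec u(t)-W(t)(u_0^\pm,u_1^\pm)\|_{H\times L^2}\to0\quad\text{as}\quad
t\to\pm\infty. \]
\end{thm}

This contains \cite[Theorem 1]{CKM}, and gives the same dichotomy at the energy
of $Q$.

\begin{cor}\label{cor1}
Let $E(u_0,u_1)\le E(Q)$ and $u_0(0)=0$. Then either $(u_0,u_1)$ is a stationary
solution of the form $(\pm Q(\lambda\,\cdot),0)$ with $\lambda>0$, or the
solution is global and scatters as in Theorem \ref{th1}.
\end{cor}

\begin{nb}
As in \cite{CKM}, the number $\delta$ is small. We do not recover the sharp value
$\delta=E(Q)$ of \cite{CKLS}. On the other hand, both $\delta$ and the bound on
$\|u\|_{S(\R)}$ can be computed from the proof.
\end{nb}

\section{Variational bounds and a virial inequality}

Let $D_0=(D^*+C^*)/2$. For $D\in(D^*,D_0]$, set
\[ \delta(D)=4G(D)-4G(D^*)>0,\qquad
\e(D)=\max_{D^*\le|\rho|\le D}\frac{\max(-\rho f(\rho),0)}{\rho^6}. \]

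\begin{lem}\label{bounds}
We have $\e(D)\to0$ as $D\downarrow D^*$, and for $|\rho|\le D$,
\begin{equation}\label{ptw}
\rho^2\le Cg^2(\rho),\qquad m(\rho)\ge\rho^2-C\rho^6,\qquad
\rho f(\rho)\ge-\e(D)\rho^6.
\end{equation}
If $(u_0,u_1)\in\V(\delta(D))$, then $|u_0|\le D$ and
$\|(u_0,u_1)\|_{H\times L^2}\le C$. The constants $C$ are independent of $D$.
\end{lem}

\begin{proof}
Integrating (A3) gives
\begin{equation}\label{gsym}
-g(-\rho)\ge g(\rho)>0\quad\text{and}\quad|G(-\rho)|\ge G(\rho)
\qquad\text{for }0<\rho<C^*.
\end{equation}
So $g(\rho)/\rho$ is continuous and positive on $[-D_0,D_0]$, whence the first
inequality. The second holds because $m$ is continuous and
$m(\rho)/\rho^2\to2k^2-1/2>1$ as $\rho\to0$. By (A3), $g'\ge0$ on $[-D^*,D^*]$,
so that $\rho f(\rho)\ge0$ there. This gives the third inequality and the limit
of $\e(D)$.

Let $(u_0,u_1)\in\V(\delta(D))$. Since $G(u_0)$ vanishes at $0$ and $\infty$, for
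every $r$ we have
\[ 4|G(u_0(r))|\le2\int_0^\infty|g(u_0)\,\partial_ru_0|\,dr\le E(u_0,u_1)<4G(D). \]
By \eqref{gsym}, $|u_0|\le D$. The first inequality in \eqref{ptw} then bounds
$\|(u_0,u_1)\|^2_{H\times L^2}$ by $CE(u_0,u_1)\le2CE(Q)$.
\end{proof}

Denote the exterior energy by $E_a^\infty(t)=\int_a^\infty e(t,r)\,r\,dr$. The
next lemma holds for any $g\in C^2$ with $g(0)=0$. In particular it applies to
$Lu=0$, which is the case $g(\rho)=k\rho$.

\begin{lem}\label{virial}
Let $J$ be a compact interval, and let $\vec u\in C(J,H\times L^2)$ satisfy the
equation in \eqref{wm} in the sense of distributions for $r>0$.
\begin{enumerate}
\item[{\rm(a)}] For $s,t\in J$ and $a>0$, we have
$E_{a+|t-s|}^\infty(s)\le E_a^\infty(t)$.
\item[{\rm(b)}] If $R:J\to(0,\infty)$ is $1$-Lipschitz, then
\[ \int_J\left(\frac3{4R^3}\int_0^Ru^2\,r\,dr+\frac1R\int_0^Ruf(u)\,\frac{dr}r
+\int_R^\infty m(u)\,\frac{dr}{r^2}\right)dt
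\le3\sup_J\|\vec u\|_{H\times L^2}^2. \]
\end{enumerate}
\end{lem}

\begin{proof}
Set
\[ P=u_t(2ru_r+u),\qquad\Pi=r(u_t^2+u_r^2)+uu_r+\frac{u^2/2-g^2(u)}r. \]
We use the two identities
\begin{equation}\label{laws}
\partial_t(re)=\partial_r(2ru_tu_r),\qquad
\partial_tP=\partial_r\Pi-\frac{m(u)}{r^2}.
\end{equation}
The first is the local conservation of energy. The second follows from the
equation and
\begin{align*}
(2ru_r+u)u_{tt}&=\partial_tP-\partial_r(ru_t^2),\\
(2ru_r+u)\Big(u_{rr}+\frac{u_r}r\Big)
&=\partial_r\Big(ru_r^2+uu_r+\frac{u^2}{2r}\Big)+\frac{u^2}{2r^2},\\
(2ru_r+u)\frac{f(u)}{r^2}
&=\partial_r\Big(\frac{g^2(u)}r\Big)+\frac{g^2(u)+uf(u)}{r^2}.
\end{align*}
In the region $r>0$, $u$ is bounded, $u\in H^1_{\rm loc}$ and
$u_{tt}-u_{rr}\in L^2_{\rm loc}$. Mollifying $u$ in $(t,r)$ therefore shows that
\eqref{laws} holds there in the sense of distributions.

(a) Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,a]$ and to
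$1$ near $+\infty$. By \eqref{laws} and $|2u_tu_r|\le e$, the integral
$\int\chi(r-|t-s|)\,e(s,r)\,r\,dr$ does not increase as $s$ moves away from $t$.
Let $\chi$ tend to the indicator function of $(a,\infty)$.

(b) Let $\varphi(t,r)=\min(r/R(t),1)$ and $M(t)=\int_0^\infty\varphi P\,dr$. Then
$M$ is continuous and $|M|\le\frac32\|\vec u\|_{H\times L^2}^2$. Integrating the
second identity in \eqref{laws} against $\varphi$ gives, for almost every $t$,
\begin{equation}\label{Mprime}
-M'=\frac1R\int_0^R\Big(r(u_t^2+u_r^2)+uu_r+\frac{uf(u)}r+\frac{rR'}RP\Big)dr
+\int_R^\infty m(u)\,\frac{dr}{r^2},
\end{equation}
and $M$ is Lipschitz. To justify this, multiply $\varphi$ by a cutoff
$\zeta_n(r)$, supported in $[1/n,2n]$, equal to $1$ on $[2/n,n]$, with
$|\zeta_n'|\le C/r$. The extra term $\iint\varphi\zeta_n'\Pi\,dr\,dt$ tends to
$0$ by dominated convergence, since $|\varphi\zeta_n'|\le C/\min_JR$ and
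$\Pi\in L^1(dr\,dt)$.

As $|R'|\le1$, we have
\[ \Big|\frac{rR'}RP\Big|\le ru_t^2+\frac r{R^2}\Big(ru_r+\frac u2\Big)^2. \]
So the first integrand in \eqref{Mprime} is at least
\[ \Big(1-\frac{r^2}{R^2}\Big)(ru_r^2+uu_r)-\frac{ru^2}{4R^2}+\frac{uf(u)}r. \]
We drop the term in $u_r^2$, which is nonnegative. Since $u(t,0)=0$, an
integration by parts gives
\[ \int_0^R\Big(1-\frac{r^2}{R^2}\Big)uu_r\,dr=\frac1{R^2}\int_0^Ru^2\,r\,dr. \]
Hence $-M'$ is at least the expression in parentheses in (b), and it remains to
integrate over $J$.
\end{proof}

\section{Local Cauchy problem}

We check here that \eqref{goal} implies global existence and scattering. For
$2\le q\le8$, let
\[ \|u\|_{X^q(J)}^2=\int_J\|r^{-1/2}u(t)\|_{L^q(dr/r)}^2\,dt. \]
Thus $\|u\|_{X^2}^2$ is the integral in \eqref{goal}. The Strichartz estimate
that we need is the following case of \cite[Corollary 1.3]{KT}: if
$v_{tt}-\Delta v=0$ in $\R\times\R^4$, then
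\begin{equation}\label{KT}
\|v\|_{L^2(\R,L^8(\R^4))}\le C\|(v,v_t)|_{t=0}\|_{\dot H^1\times L^2(\R^4)}.
\end{equation}

\begin{lem}\label{linear}
Let $J$ be an interval, $t_0\in J$, $F\in L^1(J,L^2)$, and let $u$ be the
solution of $Lu=F$ given by Duhamel's formula. Then for $2\le q\le8$,
\[ \sup_J\|\vec u\|_{H\times L^2}+\|u\|_{X^q(J)}
\le C\big(\|\vec u(t_0)\|_{H\times L^2}+\|F\|_{L^1(J,L^2)}\big). \]
\end{lem}

\begin{proof}
By Minkowski's inequality we may assume $F=0$, and by H\"older's inequality
$q\in\{2,8\}$. Let $Y$ be a nonzero spherical harmonic of degree $k-1$ on
$\mathbb S^3$, so that $-\Delta_{\mathbb S^3}Y=(k^2-1)Y$. For $x\in\R^4$ and
$r=|x|$, set $v(t,x)=r^{-1}u(t,r)Y(x/r)$. Then $Lu=0$ becomes
$v_{tt}-\Delta v=0$. The conserved energy of $v$ is a constant multiple of
$\int(u_t^2+u_r^2+k^2u^2/r^2)\,r\,dr$, which bounds the first term. The norm
$\|v\|_{L^2L^8}$ is a constant multiple of $\|u\|_{X^8}$, so \eqref{KT} gives the
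case $q=8$.

For $q=2$, apply Lemma \ref{virial}(b) with $g(\rho)=k\rho$ and $R$ constant. The
three terms are nonnegative and $m(\rho)=(2k^2-1/2)\rho^2$. Let $R\to0$.
\end{proof}

Equation \eqref{wm} reads $Lu=N(u)$, with $N(u)=(k^2u-f(u))/r^2$. By a solution
on an interval $I$ we mean a function with $\vec u\in C(I,H\times L^2)$ which
belongs to $X^4(J)$ for all compact $J\subset I$ and satisfies Duhamel's formula.

\begin{prop}\label{lwp}
For $(u_0,u_1)\in H\times L^2$, Problem \eqref{wm} has a unique maximal solution,
defined on an open interval $I$. Its energy is conserved, and it belongs to
$X^q(J)$ for $2\le q\le8$ and all compact $J\subset I$. If
\[ A=\sup_I\|\vec u\|_{H\times L^2}<\infty\qquad\text{and}\qquad
\|u\|_{X^2(I)}<\infty, \]
then $I=\R$ and $W(-t)\vec u(t)$ converges in $H\times L^2$ as $t\to\pm\infty$.
\end{prop}

\begin{proof}
We have $f\in C^2$, $f(0)=0$ and $f'(0)=k^2$. So for $|u|,|\tilde u|\le B$,
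\[ |N(u)-N(\tilde u)|\le C_B\,r^{-2}(|u|+|\tilde u|)\,|u-\tilde u|, \]
and by H\"older's inequality
\begin{equation}\label{nonlin}
\|N(u)-N(\tilde u)\|_{L^1(J,L^2)}
\le C_B\big(\|u\|_{X^4(J)}+\|\tilde u\|_{X^4(J)}\big)\|u-\tilde u\|_{X^4(J)}.
\end{equation}
Let $B=1+\sup_t\|W(t)(u_0,u_1)\|_{H\times L^2}$, and let $\eta$ be small in terms
of $B$. Take $J\ni0$ so short that the linear solution has norm at most $\eta$ in
$X^4(J)$. By Lemma \ref{linear} and \eqref{nonlin}, the Duhamel map is a
contraction on the set where $\sup_J\|\vec u\|_{H\times L^2}\le B$ and
$\|u\|_{X^4(J)}\le2\eta$. The same two estimates give uniqueness and the $X^q$
bounds. Since $N(u)\in L^1(J,L^2)$, the quantities
\[ \int(u_t^2+u_r^2+k^2u^2/r^2)\,r\,dr\qquad\text{and}\qquad
\int(k^2u^2-g^2(u))\,\frac{dr}r \]
both have time derivative $2\int N(u)u_t\,r\,dr$. Their difference is the energy,
which is therefore conserved.

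For the last statement, let $T=\sup I$. Given $\eta>0$, choose $t_0<T$ such that
$\|u\|_{X^2([t_0,T))}\le\eta$. The function $y(t)=\|u\|_{X^8([t_0,t])}$ is
continuous on $[t_0,T)$ and vanishes at $t_0$. H\"older's inequality gives
$\|u\|_{X^4}^2\le\|u\|_{X^2}^{2/3}\|u\|_{X^8}^{4/3}$, so by Lemma \ref{linear}
and \eqref{nonlin},
\[ y(t)\le C_A\big(1+\eta^{2/3}y(t)^{4/3}\big). \]
If $\eta^{2/3}(2C_A)^{4/3}<1$, then $y$ never reaches $2C_A$. Hence
$u\in X^4([t_0,T))$ and $N(u)\in L^1([t_0,T),L^2)$. By Duhamel's formula,
$W(-t)\vec u(t)$ converges as $t\uparrow T$. If $T$ were finite, $\vec u(t)$
would converge too, and the solution would extend beyond $T$. So $T=+\infty$.
Negative times are treated in the same way.
\end{proof}

\begin{nb}
These are the solutions considered in \cite{STZ94,CKM}. Indeed $u/r^k$ solves the
wave equation in $\R^{2k+2}$ with a source in $L^1_{\rm loc}L^2$. Its Strichartz
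norms are thus locally finite, and it lies in the uniqueness classes of those
papers.
\end{nb}

\section{The Morawetz estimate}

\begin{thm}\label{morawetz}
There are $\delta>0$ and $C$, depending only on $g$, such that every maximal
solution with data in $\V(\delta)$ satisfies
\[ \int_I\int_0^\infty\frac{u^2}{r^2}\,dr\,dt\le C. \]
\end{thm}

\begin{proof}
Let $\delta=\delta(D)$ and $\e=\e(D)$, where $D\in(D^*,D_0]$ will be chosen in
Step 3. No constant below depends on $D$. Let $E<2E(Q)$ be the energy of $u$; we
may assume $E>0$. By conservation of energy $\vec u(t)$ remains in $\V(\delta)$,
so Lemma \ref{bounds} applies at all times. Fix a compact interval $J\subset I$
and set
\[ Z=\int_J\int_0^\infty\frac{u^6}{r^2}\,dr\,dt. \]
This is finite, because $u$ is bounded and belongs to $X^2(J)$.

\medskip

\emph{Step 1. The estimate on one curve.} We claim that for every $1$-Lipschitz
function $R:J\to(0,\infty)$,
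\begin{equation}\label{curve}
\int_J\frac{u(t,R(t))^4}{R(t)}\,dt+\int_J\int_{R(t)}^\infty\frac{u^2}{r^2}\,dr\,dt
\le C\left(1+\e Z+\int_J\int_{R(t)}^\infty\frac{u^6}{r^2}\,dr\,dt\right).
\end{equation}
We bound from below the three terms in Lemma \ref{virial}(b). By the
Cauchy-Schwarz inequality,
\[ R^2u(R)^2=2\int_0^Rru\Big(\frac ur+u_r\Big)r\,dr
\le2\sqrt2\,R\,\|u\|_H\Big(\int_0^Ru^2\,r\,dr\Big)^{1/2}. \]
Since $\|u\|_H\le C$, it follows that
\[ \frac{u(R)^4}R\le\frac C{R^3}\int_0^Ru^2\,r\,dr. \]
For the other two terms, \eqref{ptw} gives
\[ \frac1R\int_0^Ruf(u)\,\frac{dr}r\ge-\e\int_0^R\frac{u^6}{r^2}\,dr,\qquad
\int_R^\infty m(u)\,\frac{dr}{r^2}\ge\int_R^\infty\frac{u^2-Cu^6}{r^2}\,dr. \]
This proves \eqref{curve}.

\medskip

\emph{Step 2. The level curves of the energy.} The function
$a\mapsto E_a^\infty(t)$ is continuous and nonincreasing, from $E$ to $0$. For
$0<\theta\le E$, let
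\[ R_\theta(t)=\min\{a\ge0\ |\ E_a^\infty(t)\le\theta\}. \]
The energy outside $R_\theta(t)$ equals $\theta$. We have $R_E=0$, and
$R_\theta>0$ for $\theta<E$. In the latter case Lemma \ref{virial}(a) gives
$R_\theta(s)\le R_\theta(t)+|t-s|$, so that $R_\theta$ is $1$-Lipschitz and
\eqref{curve} applies to it.

For any Borel function $\psi\ge0$ we have the change of variables
\begin{equation}\label{change}
\int_{R_\theta(t)}^\infty\psi(r)\,e(t,r)\,r\,dr
=\int_0^\theta\psi(R_\sigma(t))\,d\sigma.
\end{equation}
Indeed $R_\sigma(t)>a$ if and only if $\sigma<E_a^\infty(t)$. So when $\psi$ is
the indicator function of $(a,\infty)$, both sides equal
$\min(\theta,E_a^\infty(t))$, and the general case follows.

\medskip

\emph{Step 3. Gronwall's lemma.} Let
\[ Z(\theta)=\int_J\int_{R_\theta(t)}^\infty\frac{u^6}{r^2}\,dr\,dt. \]
This function is nondecreasing, and $Z(E)=Z$. By \eqref{ptw}, $u^2/r^2\le Ce$. We
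use \eqref{change} with $\psi=u^4/r$, then Fubini's theorem and \eqref{curve}:
\[ Z(\theta)\le C\int_0^\theta\int_J\frac{u(t,R_\sigma(t))^4}{R_\sigma(t)}
\,dt\,d\sigma\le C_0\int_0^\theta\big(1+\e Z+Z(\sigma)\big)\,d\sigma. \]
By Gronwall's lemma,
\[ Z=Z(E)\le C_1(1+\e Z),\qquad C_1=\exp(2C_0E(Q)). \]
The constant $C_1$ depends only on $g$. By Lemma \ref{bounds} we can fix $D$ so
close to $D^*$ that $C_1\e(D)\le1/2$, and this determines $\delta$. As $Z$ is
finite, we get $Z\le2C_1$.

Finally, apply \eqref{curve} with $R$ constant and let $R\to0$:
\[ \int_J\int_0^\infty\frac{u^2}{r^2}\,dr\,dt\le C(1+\e Z+Z)\le C. \]
The bound does not depend on $J$, so the theorem follows.
\end{proof}

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor1}}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\delta$ be given by Theorem \ref{morawetz}, and let
$(u_0,u_1)\in\V(\delta)$. By Lemma \ref{bounds} the data are in $H\times L^2$,
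and the maximal solution satisfies $|u|\le C^*$ and
$\sup_I\|\vec u\|_{H\times L^2}\le C$. Theorem \ref{morawetz} gives
$\|u\|_{X^2(I)}\le C$. By Proposition \ref{lwp}, $u$ is global and the limits
$(u_0^\pm,u_1^\pm)=\lim_{t\to\pm\infty}W(-t)\vec u(t)$ exist. Since $W(t)$ is
uniformly bounded, $u$ scatters. Lastly,
\[ \|u\|_{S(\R)}^{2+3/k}\le(C^*)^{3/k}\,\|u\|_{X^2(\R)}^2\le C.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The total variation of $G(u_0)$ is at most $E(u_0,u_1)/2\le G(C^*)$. Since $G$ is
strictly increasing, \eqref{gsym} shows that $|u_0|\le C^*$ and that $u_0$ has a
limit $\ell$ at infinity. The energy is finite, so $g(\ell)=0$. If $\ell=0$,
Theorem \ref{th1} applies. Otherwise $\ell=\iota C^*$ with $\iota=\pm1$, and
\[ 2G(C^*)\ge E(u_0,u_1)=\|u_1\|_{L^2}^2
+\int_0^\infty\big(r\partial_ru_0-\iota|g(u_0)|\big)^2\,\frac{dr}r+2|G(\ell)|. \]
By \eqref{gsym}, this forces $u_1=0$, $r\partial_ru_0=\iota|g(u_0)|$, and
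$|g(\iota\rho)|=g(\rho)$ on $[0,C^*]$. Thus $u_0$ is a harmonic map, and
$w=\iota u_0$ solves $rw_r=g(w)$ with $w(0)=0$ and $w(\infty)=C^*$. Hence
$u_0=\iota Q(\lambda\,\cdot)$ for some $\lambda>0$.
\end{proof}

\end{document}
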